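\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact transport laws for topologically disordered tight-binding
models with long overlap lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the high-temperature transport parameters of three-dimensional
tight-binding models on completely random sites, rigorously and in closed
form, in the limit of a long mean overlap length $l$. The Kubo integral reaches
a plateau of height $\frac{32}{2187}l^5$ for exponential hopping,
$\frac{\pi^3}{192}l^5$ for Gaussian hopping, and
$\frac16\pi^{3/2}2^{-9/4}l^{7/2}$ for Gaussian hopping with random phases.
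The mean free paths scale as $l^{5/2}$, $l^{5/2}$ and $l$. These laws replace
numerically fitted ones and include a model that was inaccessible to
diagonalization. We also find the entire limiting current autocorrelation
function. It is that of a linear Boltzmann equation for real hopping and a
squared Bessel function for random phases. The results hold in the
thermodynamic limit, with explicit error bounds, up to times that exceed the
relaxation time by a power of $l$.
\end{abstract}

\maketitle

\section{Introduction}

Microscopic derivations of transport coefficients usually start from a free or
periodic Hamiltonian and a weak random potential. In this setting a linear
Boltzmann equation holds on the kinetic time scale \cite{Spohn,EY}. Diffusion has
been established on longer scales \cite{ESY,BDH2}, and a proof of diffusion at fixed weak
disorder has recently been proposed for the Anderson model \cite{Gao}.
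Lattice models with many independent, centered hopping terms are also well
understood. Their conductivity has been computed in limits of infinite
coordination \cite{Wegner,KP}, and diffusion has been proved for random band
matrices \cite{EK,DYYY}.

Less is known about Lifshitz models \cite{Lifshitz}, in which there is no
lattice and the hopping terms are functions of the distances between random
sites. Khodja, Niemeyer and Gemmer \cite{KNG} studied three such models by
exact diagonalization, with exponential hopping (type I), Gaussian hopping
(type II), and Gaussian hopping with random phases (type III). For the scaled
conductivity $D$ and the mean free path $\lambda$ they obtained the fits
\begin{equation}\label{fits}
D_{II}\approx0.17\,l^{4.83},\quad D_{III}\approx0.19\,l^{3.54},\quad
\lambda_{II}\approx0.44\,l^{2.68},\quad\lambda_{III}\approx0.45\,l^{0.99},
\end{equation}
where $l$ is the mean overlap length. Finite-size effects prevented a transport
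analysis of type I. Their data suggested that type II crosses over to Boltzmann
transport with growing $l$, while type III does not. The same exponents for
type II were later used to describe models with short-range order \cite{KG}.
On the analytical side, the Hamiltonians of types I and II are Euclidean random
matrices, whose averaged resolvent has a formal high-density expansion
\cite{MPZ,Grigera,GS}. The dispersion and the lowest-order self-energy used
below are known from that expansion. We are not aware of a derivation of the
transport laws behind (\ref{fits}).

Here we derive these laws for all three types, with prefactors and error
bounds. The theorems on random potentials and band matrices do not apply to
types I and II: the matrix elements are strongly dependent, and the same sites
both carry the particle and scatter it. Moreover, the high-temperature trace
involves all energies, band edges included. From Black, Drogin and Hern\'andez
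\cite{BDH1,BDH2} we take the strategy of combining a matrix Khintchine
inequality, fourth-power bounds on resolvent kernels and a Poincar\'e
inequality. We obtain the kernel bounds from a tensor-product inequality,
uniformly in the volume, and we control vertex corrections by a covariance
identity and reflection symmetry.

The models are defined in Sec.~\ref{models}, and the conductivity laws are
stated in Sec.~\ref{results}. Section~\ref{basis} provides resolvent estimates.
With these we prove the laws for real hopping in Sec.~\ref{real} and for random
phases in Sec.~\ref{phases}. Transport types and mean free paths follow in
Sec.~\ref{types}, and Sec.~\ref{summary} summarizes.

\section{Tight-binding models on random sites}\label{models}

We use the models of Ref.~\cite{KNG}. Sites $x_1,\dots,x_N$ are drawn
independently and uniformly from a periodic cube of volume $L^3=N$. Let
$r_{jk}$ be the shortest representative of $x_j-x_k$.

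{\it Model type I}: $H_{jk}=h(r_{jk})$ with $h(r)=\exp(-3|r|/l)$.

{\it Model type II}: $H_{jk}=h(r_{jk})$ with $h(r)=\exp[-4|r|^2/(\pi l^2)]$.

{\it Model type III}: $H_{jk}=h(r_{jk})e^{i\phi_{jk}}$ with $h$ as in type II.
The phases $\phi_{jk}=-\phi_{kj}$, $j>k$, are independent and uniform, and
$\phi_{jj}=0$.

The current along the first axis is $J_{jk}=-i\,r^{(1)}_{jk}H_{jk}$. We write
$\E$ for the disorder average and $\tau(A)=L^{-3}\E\Tr A$, and define
\begin{equation}\label{kubo}
\cC(t)=\lim_{L\to\infty}\tau\big(e^{iHt}Je^{-iHt}J\big),\qquad
D(t)=\int_0^t\cC(t')\,dt'.
\end{equation}
At high temperature $T$ and low filling $f$ the Kubo conductivity is
$\sigma(t)=(f/T)D(t)$. By the Einstein relation, $D(t)$ is also the
time-dependent diffusion coefficient \cite{KNG}.

To see that the limit exists, expand in $t$. The term of order $p-2$ consists of
$2^{p-2}$ traces of $p$ factors $H$ or $J$, divided by $(p-2)!$. Sort each trace
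according to the partition of its indices into groups of equal ones. A partition
with $v$ groups gives $N(N-1)\cdots(N-v+1)/N^v$ times an integral over $v-1$
relative positions, with the kernels arranged on a connected graph. The phase
average, if present, contributes $0$ or $1$. We integrate the kernels along a
spanning tree and bound the others by their maxima. The result is at most
$C(l)^p$, uniformly in $L$, and each integral converges as $L\to\infty$. The
number $B_p$ of partitions obeys $(B_p/p!)^{1/p}\to0$. Hence the series
converges by domination, locally uniformly in $t$.

This argument has two further consequences. First, for types I and II the limit
is unchanged if the sites form a Poisson process of unit intensity and the
kernels of $H$ and $J$ are summed over periodic images. We use that version for
these types. Second, it gives moment bounds. For types I and II,
\begin{equation}\label{mom}
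\tau(H^p)\le C_p\,l^{3p}.
\end{equation}
For type III put $b^2=\int h^2\,d^3r=2^{-9/2}\pi^3l^3$, $\tilde H=(H-1)/b$ and
$\tilde J=J/(bl)$. A closed walk of length $2p$ survives the phase average only
if it uses each of its bonds at least twice. Then $v\le p+1$, so that
\begin{equation}\label{mom3}
\tau(\tilde H^{2p})+\tau(\tilde J^{2p})\le C_p\,b^{-2p}l^{3p}\le C_p'.
\end{equation}

\section{Conductivity at long overlap lengths}\label{results}

For types I and II let $\eps(k)$ be the Fourier transform of $h$. It has the
form $\eps(k)=l^3u(q)$ with $q=l|k|$. With $\int_k=\int d^3k/(2\pi)^3$ we set
\begin{equation}\label{rate}
\psi(\omega)=\omega\int_k\delta(\omega-\eps(k)),\qquad
\Gamma=2\pi\eps\,\psi(\eps)=\frac{\eps^2k^2}{\pi|\eps'|},
\end{equation}
where the prime is the radial derivative. Explicitly,
\begin{align}
\text{I:}\quad u&=\frac{24\pi}{(9+q^2)^2},&
\psi(\eps)&=\frac{q(9+q^2)}{8\pi^2l^3},&\Gamma&=\frac{6q}{9+q^2},\label{dataI}\\
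\text{II:}\quad u&=\frac{\pi^3}{8}e^{-\pi q^2/16},&
\psi(\eps)&=\frac{4q}{\pi^3l^3},&\Gamma&=\pi q\,e^{-\pi q^2/16}.\label{dataII}
\end{align}
Consider the linear Boltzmann equation with dispersion $\eps$ and collision
kernel $2\pi\eps(k)^2\delta(\eps(k)-\eps(k'))$. Its scattering is isotropic with
total rate $\Gamma$, so its current autocorrelation function is
\begin{equation}\label{CB}
\cC_B(t)=\int_k(\partial_1\eps)^2e^{-\Gamma t}
=\frac{l^5}{6\pi^2}\int_0^\infty q^2u'(q)^2e^{-\Gamma(q)t}\,dq .
\end{equation}
The relaxation time does not depend on $l$. For type III we define instead,
with the Bessel function $\mathrm J_1$,
\begin{equation}\label{CS}
\cC_S(t)=\frac{\pi}{16}\,b^2l^2\left[\frac{\mathrm J_1(2bt)}{bt}\right]^2,
\end{equation}
which relaxes on the time scale $1/b$. Let $D_B(t)$ and $D_S(t)$ be the
integrals of these functions from $0$ to $t$.

Our first main result is the following. {\it For every $\delta>0$ there is a
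constant $C_\delta$ such that, for all sufficiently large $l$,}
\begin{align}
\text{I, II:}\quad|D(t)-D_B(t)|&\le C_\delta\,l^{7/2+\delta}(1+t)^4
&&\text{for }0\le t\le l^{3/8},\label{main}\\
\text{III:}\quad|D(t)-D_S(t)|&\le C_\delta\,l^{2+\delta}(1+bt)^5
&&\text{for }0\le bt\le l^{3/10}.\label{main3}
\end{align}
The proof occupies Secs.~\ref{basis}--\ref{phases}.

The functions $D_B$ and $D_S$ increase to finite limits. From (\ref{rate}) and
$\int_0^\infty\mathrm J_1(x)^2x^{-2}dx=4/(3\pi)$ we get
\begin{equation}
D_B(\infty)=\frac1{6\pi}\int_0^\infty\frac{|\eps'|^3}{\eps^2}\,dk,\qquad
D_S(\infty)=\frac{b\,l^2}{6}.
\end{equation}
The first expression equals $256\,l^5\int_0^\infty q^3(9+q^2)^{-5}dq$ for type I
and $\frac{\pi^5}{24576}l^5\int_0^\infty q^3e^{-\pi q^2/16}dq$ for type II.
Therefore $D(t)$ has a plateau for $1\ll t\le l^{3/8-\delta}$ in types I and II,
and for $1\ll bt\le l^{3/10-\delta}$ in type III. Up to factors that tend to
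one, the plateau values are
\begin{equation}\label{plateau}
D_I=\frac{32}{2187}\,l^5,\qquad
D_{II}=\frac{\pi^3}{192}\,l^5\approx0.161\,l^5,\qquad
D_{III}=\frac{\pi^{3/2}}{6\cdot2^{9/4}}\,l^{7/2}\approx0.195\,l^{7/2}.
\end{equation}

The plateau is the quantity identified with $T\sigma_{dc}/f$ in
Ref.~\cite{KNG}. Our error bounds are asymptotic and say nothing about the
small $l$ used there. Nevertheless (\ref{plateau}), which has no adjustable
parameter, agrees with the fits (\ref{fits}) within $9\%$ for type II
($1.3\le l\le2.2$) and within $4\%$ for type III ($1.3\le l\le5$).

\section{Resolvent estimates as a basis for the transport analysis}\label{basis}

We fix a small $\delta>0$. Constants $C$ may depend on $\delta$ and on the order
of a moment, and $c$ denotes absolute constants. We write $A\lesssim B$ for
$A\le Cl^{c\delta}B$. Since $\delta$ is arbitrary, it suffices to prove
(\ref{main}) and (\ref{main3}) in this sense. A quantity is {\it negligible} if
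it is $O(l^{-p})$ for every $p$. We work at finite $L$ and omit terms that
vanish as $L\to\infty$ at fixed $l$ and $t$. At finite $L$, $\int_k$ means
$L^{-3}\sum_k$.

\subsection{From resolvents to real time}

Let $\Phi_t(x)=\sin(tx)/x$. Diagonalizing $H$ gives
$D(t)=\int\Phi_t(\omega-\omega')\,d\mu$ with a positive measure $\mu$ whose
transform
\[
S_\mu(z_1,z_2)=\int\frac{d\mu(\omega,\omega')}{(\omega-z_1)(\omega'-z_2)}
\]
equals $\tau[J(H-z_1)^{-1}J(H-z_2)^{-1}]$. Put $\theta=1+t\le l$ and
$\eta=1/\theta$. Let $\nu$ be any signed measure with
$\int(\omega^{2p}+\omega'^{2p})\,d|\nu|\le C_pl^c\Omega^{2p}$ for all integers
$p\ge0$, where $1\le\Omega\le l^3$. Then
\begin{equation}\label{contour}
\Big|\int\Phi_t(\omega-\omega')\,d\nu\Big|\le C\sum_{\pm,\pm}\;
\iint\limits_{|E_1|,|E_2|\le\Omega l^{2\delta}}
\frac{|S_\nu(E_1\pm i\eta,E_2\pm i\eta)|}{|E_1-E_2|+\eta}\,dE_1dE_2+Cl^{-2}.
\end{equation}
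To prove this, insert $\chi(\omega)\chi(\omega')$ on the left, with
$\chi(z)=\exp[-(z/\Omega l^\delta)^{2p}]$. The error is at most
$C_pl^{c-2p\delta}$, which is $O(l^{-2})$ for a large fixed $p$. Now apply
Cauchy's formula in both variables on the lines $\im z=\pm\eta$. There $\chi$ is
bounded and $|\Phi_t(z_1-z_2)|\le C/(|E_1-E_2|+\eta)$. The region where some
$|E_i|$ exceeds $\Omega l^{2\delta}$ is negligible, by the decay of $\chi$ and
$|S_\nu|\le Cl^c$.

The rest of this section concerns types I and II, with $t\le l^{3/8}$.

\subsection{Deterministic integrals}

For an energy $E$ put $Z=1+|E|$ and $n=n(E)=(lZ)^{-3/4}$. Let $z$ have real part
$E$, with $1\le|z|\le l^4$ and $|\im z|\ge1/l$, and let
$\gamma(x)=\int_ke^{ikx}\eps/|\eps-z|$. We claim that
\begin{equation}\label{det}
\gamma(0)\le Cn\ln l,\qquad
\int_k\frac{\eps^{3/2}}{|\eps-z|}\lesssim Z^{1/2}n,\qquad
\int|\gamma(x)|^4dx\lesssim n^3 .
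\end{equation}
Indeed, (\ref{dataI}) and (\ref{dataII}) give
$\psi(\eps)\le C(l\eps)^{-3/4}$ and $\psi(\eps)/|k|\le C(l\eps)^{-1/2}$.
For $0<a<1$ we also have
$\int_0^\infty\omega^{-a}|\omega-z|^{-1}d\omega\le C_aZ^{-a}\ln l$.
The first two bounds follow with $a=3/4$ and $a=1/4$. The angular average of
$e^{ikx}$ is at most $1/(|k||x|)$ in modulus, so $a=1/2$ yields
$|\gamma(x)|\lesssim\min(n,n^{2/3}/|x|)$. This gives the third bound. Written in
momentum space, the three finite-volume expressions are Riemann sums which
converge uniformly in $z$. Thus (\ref{det}) also holds for large $L$.

We further need the infinite-volume function
\[
m_0(z)=\int_k\frac{\eps}{\eps-z}=\int_0^\infty\frac{\psi(\omega)}{\omega-z}\,d\omega .
\]
Extend $q$ and $\psi$ by zero above the top of the band. As a function of
$\ln u$, $q^2$ is locally Lipschitz with constant $Cu^{-1/2}$. Hence
$|\psi(\omega)-\psi(\omega')|\le C(l\omega)^{-3/4}(|\omega-\omega'|/\omega)^{1/2}$
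whenever $\omega$ and $\omega'$ are comparable. By the Plemelj--Privalov theorem
\cite{Musk}, the Cauchy integral of a locally H\"older-$\frac12$ density is
locally H\"older-$\frac12$ up to the real axis. Rescaling by $E\ge1$ gives
\begin{equation}\label{holder}
|m_0(z)|\le Cn,\qquad|m_0(z)-m_0(z')|\le Cn\,(|z-z'|/E)^{1/2}
\end{equation}
for $z,z'$ in the closed upper half plane within distance $3E/4$ of $E$.

\subsection{Continuum representation}

Because $\eps>0$, $H$ is a Gram matrix; factorizations of this kind are
familiar for Euclidean random matrices \cite{GS}. Let $|k\rangle$ be the
normalized plane waves on the cube, and define $g_x$ by
$\langle k|g_x\rangle=L^{-3/2}\eps(k)^{1/2}e^{-ikx}$. Functions of $k$ are
regarded as operators diagonal in this basis. With $w=\partial_1\ln\eps$,
\begin{equation}
H_{jk}=\langle g_{x_j}|g_{x_k}\rangle,\qquad
J_{jk}=\langle g_{x_j}|w|g_{x_k}\rangle,\qquad
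\int|g_x\rangle\langle g_x|\,dx=\eps .
\end{equation}
For type I, $\|w\|\le l$. For type II we set $w=0$ where $q>\ln l$. The
discarded part $J_>$ of the current has
$\tau(J_>^2)=\int_{k:\,q>\ln l}(\partial_1\eps)^2$, which is negligible. By the
Cauchy--Schwarz inequality the change in $D(t)$ is negligible, and so is the
corresponding change in $D_B(t)$. From now on $w$ is odd and $\|w\|\lesssim l$.

The operator $K=\sum_j|g_{x_j}\rangle\langle g_{x_j}|\ge0$ has the same nonzero
eigenvalues as $H$. With $R(z)=(K-z)^{-1}$ one has
\begin{equation}\label{Scont}
S_\mu(z_1,z_2)=\tau\big[w\,KR(z_1)\,w\,KR(z_2)\big],\qquad KR=1+zR .
\end{equation}
Put $F(x,y)=\langle g_x|R|g_y\rangle$ and $s_x=[1+F(x,x)]^{-1}$. Let $\nabla_x$
denote the change of a quantity when a site is added at $x$. The rank-one
formula reads
\begin{equation}\label{rank}
\nabla_xR=-s_x\,R|g_x\rangle\langle g_x|R .
\end{equation}
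For $\im z=\eta$ we have $\im(zR)=K\im R\ge0$, and thus
\begin{equation}\label{disc}
\im(z/s_x)\ge\eta,\qquad|s_x|\le|z|\theta .
\end{equation}

We use three standard facts about a Poisson process $\Xi$
\cite[Chaps.~4, 18, 20]{LP}. They are the Mecke formula, the Poincar\'e
inequality and a covariance identity:
\begin{gather}
\E\sum_{x\in\Xi}A(x,\Xi)=\int\E A(x,\Xi\cup\{x\})\,dx,\qquad
\Var A\le\int\E|\nabla_xA|^2dx,\label{poisson}\\
\Cov(A,B)=\int_0^1d\vartheta\int dx\;
\E\big[\nabla_xA(\Xi)\,\nabla_xB(\Xi')\big].\label{cov}
\end{gather}
Here $dx$ is the intensity measure and $\Cov(A,B)=\E AB-\E A\,\E B$. The process
$\Xi'$ keeps each point of $\Xi$ with probability $\vartheta$ and contains in
addition an independent Poisson process of intensity $1-\vartheta$. The required
square integrability holds at finite $L$.

\subsection{Bounds on resolvent kernels}

Norm bounds fail in large samples because of rare clusters of sites, so we use
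a weaker notion. A translation-covariant random operator $Y$ is called
{\it essentially bounded by} $A$, where $1\le A\le l^c$, if it has a covariant
decomposition $Y=Y_<+Y_>$ with $\|Y_<\|\le A$, $\|Y_>\|\le l^c$ and
$\tau(Y_>^*Y_>)$ negligible. Essential bounds add under sums and multiply under
products.

Let $z=E\pm i\eta$ with $|E|\le l^{3+2\delta}$. Put $\eta_0=l^{2\delta}$,
$z_0=E\pm i\eta_0$, $\Lambda=|\eps-z_0|^{-1/2}$ and $v_x=\Lambda g_x$. Then
$\langle v_x|v_y\rangle=\gamma(x-y)$, with $\gamma$ taken at $z_0$. We first show
that
\begin{equation}\label{apriori}
R(z)=\Lambda Y\Lambda,\qquad Y\text{ essentially bounded by }6\eta_0\theta .
\end{equation}

Let $M=\sum_j|v_{x_j}\rangle\langle v_{x_j}|$ and $X=M-\E M$. The mean
$\E M=\eps/|\eps-z_0|$ has norm at most $B_0=2+Z/\eta_0$. Since
$nZ\le Cl^{\delta/2}$, (\ref{det}) gives $\gamma(0)B_0\le l^{-\delta}$ for large
$l$. We estimate $X$ by Rudelson's argument \cite{Rudelson}. For independent
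signs and self-adjoint matrices $A_j$, the matrix Khintchine inequality states
that $\E\Tr(\sum_j\pm A_j)^{2p}\le(2p)^p\Tr(\sum_jA_j^2)^p$ \cite{vH}.
If $\bar M$ is an independent copy of $M$, then $M-\bar M$ is a sum with
independent signs over a Poisson process of intensity two. With
$\|A\|_p=\tau(|A|^p)^{1/p}$, Jensen's inequality therefore gives
\[
\|X\|_{2p}^2\le\|M-\bar M\|_{2p}^2\le4p\,\gamma(0)\|M\|_p .
\]
We have $\|M\|_1=\gamma(0)\le1$ and $\|\E M\|_p\le B_0$. Induction over
$p=1,2,4,\dots$ yields $\|M\|_p\le C_pB_0$, and hence
$\tau(X^{2p})\le C_pl^{-\delta p}$.

Let $X_>$ be the spectral part of $X$ on which $|X|>1/2$. By the last bound,
$\tau(X_>^2)$ is negligible. The operator $U=(\eps-z_0)/|\eps-z_0|$ is unitary,
and $Y_0=\Lambda^{-1}R(z_0)\Lambda^{-1}=(U+X)^{-1}$ has norm at most $l^c$.
With $B=(U+X-X_>)^{-1}$ we have $\|B\|\le2$ and $Y_0=B-BX_>Y_0$. So $Y_0$ is
essentially bounded by $2$. Finally, the resolvent identity gives
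\[
Y=Y_0+(z-z_0)\,Y_0^*\,\Lambda\,\frac{K-\bar z_0}{K-z}\,\Lambda\,Y_0 .
\]
The fraction has norm at most $\eta_0\theta$, and $|z-z_0|\|\Lambda\|^2\le1$.
This proves (\ref{apriori}).

Now let $Y$ be any operator essentially bounded by $A$. Consider
$\kappa(x,y)=\langle v^{(1)}_x|Y|v^{(2)}_y\rangle$, where the vectors belong to
two energies $E_1,E_2$. Then
\begin{gather}
|\kappa(x,x)|\lesssim A\,(n_1n_2)^{1/2}
\quad\text{outside an event of negligible probability},\label{point}\\
\E\int|\kappa(0,y)|^4dy=\E\int|\kappa(y,0)|^4dy\lesssim A^4(n_1n_2)^{3/2}.
\label{four}
\end{gather}
To see this, note that $|\kappa|$, $\int|\kappa|^2dx$ and $\int|\kappa|^2dy$ are
always at most $l^c$, because $\int|v_x\rangle\langle v_x|dx\le B_0$. The same
is true for the kernel $\kappa_>$ of $Y_>$. By translation invariance,
$\E|\kappa_>(x,x)|^2$ and $\E\int|\kappa_>(0,y)|^2dy$ are at most
$l^c\tau(Y_>^*Y_>)$. Thus $Y_>$ may be dropped. For $Y_<$, (\ref{point}) follows
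from $\|v_x\|^2=\gamma(0)$. To obtain (\ref{four}), introduce
$T_i=\int|v_x^{(i)}\otimes v_x^{(i)}\rangle\langle v_x^{(i)}\otimes v_x^{(i)}|\,dx$.
Then
\[
\iint|\kappa_<|^4\,dx\,dy=\Tr\big[T_1(Y_<\otimes Y_<)T_2(Y_<\otimes Y_<)^*\big]
\le A^4\big(\Tr T_1^2\,\Tr T_2^2\big)^{1/2},
\]
and $\Tr T_i^2=L^3\int|\gamma_i|^4\lesssim L^3n_i^3$ by (\ref{det}). Division by
$L^3$ gives (\ref{four}).

By (\ref{apriori}), these bounds apply to $F$ with $A\lesssim\theta$. Since
$\theta n\le2l^{-3/8}$, we have $|s_y|\le2$ outside an event of negligible
probability. Such exceptional events at $y$ may also be ignored under $\E\int dy$
if the integrand is at most $l^c|\kappa(0,y)|^2$ or $l^c|\kappa(y,0)|^2$.
Indeed, after translating $y$ to the origin, the remaining integral is at most
$l^c$ in every configuration.

\section{Conductivity of the models with real hopping}\label{real}

We prove (\ref{main}) in two steps. The first factorizes the disorder average,
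and the second determines the decay of an averaged plane wave.

\subsection{Vertex corrections}

Let $\mu_k$ be the averaged spectral measure of $K$ in the state $|k\rangle$,
and put
\[
a_k(t)=\int\omega\,e^{-i\omega t}d\mu_k(\omega),\qquad
D_0(t)=\int_kw^2\int_0^t|a_k(t')|^2dt' .
\]
Then $D_0=\int\Phi_t\,d\mu^0$, where
$d\mu^0=\int_kw^2\omega\omega'\,d\mu_k(\omega)d\mu_k(\omega')$. By translation
invariance $\E KR$ is diagonal in $k$. Hence $S_{\mu^0}$ is obtained from
(\ref{Scont}) by averaging the two factors $KR$ separately. Applying (\ref{cov})
and (\ref{rank}) to their matrix elements gives the exact formula
\begin{equation}\label{vertex}
S_{\mu-\mu^0}(z_1,z_2)=z_1z_2\int_0^1d\vartheta\;
\E\big[s_0s_0'\,Q(0,0)\,\tilde Q(0,0)\big].
\end{equation}
Here $Q(x,y)=\langle g_x|RwR'|g_y\rangle$ and
$\tilde Q(x,y)=\langle g_x|R'wR|g_y\rangle$. Unprimed quantities refer to
$(\Xi,z_1)$ and primed ones to $(\Xi',z_2)$.

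The joint law of $\Xi$ and $\Xi'$ is invariant under $x\to-x$. Since $g_0$ is
even and $w$ is odd, $\E Q(0,0)=0$. Thus $\E|Q(0,0)|^2$ is a variance, to which
we can apply the Poincar\'e inequality. The pair $(\Xi,\Xi')$ is a single marked
Poisson process of total intensity at most two, whose points belong to $\Xi$
only, to $\Xi'$ only, or to both. Adding a point of the last kind at $y$ changes
$Q(0,0)$ by
\[
-s_yF(0,y)Q(y,0)-s_y'\,Q(0,y)F'(y,0)+s_ys_y'\,F(0,y)Q(y,y)F'(y,0).
\]
For the other two kinds only the first or the second term is present. By
(\ref{apriori}), $Q$ satisfies (\ref{point}) and (\ref{four}) with
$A\lesssim l\theta^2$. The Cauchy--Schwarz inequality now yields
\[
\E|Q(0,0)|^2\lesssim l^2\theta^6(n_1n_2)^{3/4}\big(n_1^{3/2}+n_2^{3/2}\big)
+l^2\theta^8(n_1n_2)^{5/2}.
\]
The last term is dominated by the first, because $\theta n_i\le1$. The same
bound holds for $\tilde Q$. Inserting these bounds in (\ref{vertex}), we find
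\[
|S_{\mu-\mu^0}|\lesssim l^{-1/4}\theta^6
\big(Z_1^{-11/16}Z_2^{7/16}+Z_2^{-11/16}Z_1^{7/16}\big).
\]

The $2p$th moments of $\mu$ and $\mu^0$ are at most $\|w\|^2\tau(K^{2p+2})$ and
$\|w\|^2\eps(0)\tau(K^{2p+1})$, respectively. By (\ref{mom}) we may thus use
(\ref{contour}) with $\Omega=l^3$. The energy integrals contribute
$\lesssim l^{15/16}l^{21/16}=l^{9/4}$, and we obtain
\begin{equation}\label{step1}
|D(t)-D_0(t)|\lesssim l^2\theta^6 .
\end{equation}

\subsection{Decay of plane waves}

Fix $k\ne0$ and write $\eps=\eps(k)=l^3u$. Put $s_*=1-m_0(\eps+i0)$ and
$a_*(t)=\eps\,e^{-is_*\eps t}$. Since $\im m_0(\eps+i0)=\pi\psi(\eps)$, we have
$|a_*|^2=\eps^2e^{-\Gamma t}$. We will show that
\begin{equation}\label{step2}
\int_kw^2\int_0^t|a_k-a_*|^2dt'\lesssim l^2\theta^8 .
\end{equation}

By the Mecke formula, $\mu_k$ has mean $\eps$ and variance
$\eps\|g_0\|^2\le2\eps$. In particular $|a_k|\le\eps$. As $\int_k\eps=1$, the
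modes with $\eps<8$ contribute $\lesssim l^2\theta$ to (\ref{step2}). For the
other modes, let $z=E+i\eta$. Plancherel's theorem gives
\[
\int_0^t|a_k-a_*|^2dt'\le C\int|P-P_*|^2dE,\qquad
P=\int\frac{\omega\,d\mu_k}{\omega-z},\quad P_*=\frac{\eps}{s_*\eps-z}.
\]
Note that $|P|\le\eps\theta$ and $\int|P|^2dE\le\pi\eps^2\theta$.

Consider first $|E-\eps|>\eps/2$. We have
$(\eps-z)P=\eps+\int\omega(\eps-\omega)(\omega-z)^{-1}d\mu_k$. The last term has
$L^2(dE)$ norm at most
$(\pi\theta)^{1/2}\int\omega|\omega-\eps|\,d\mu_k\le C\theta^{1/2}\eps^{3/2}$.
Moreover $|P_*|\le2\eps/|E-\eps|$ by (\ref{holder}). These energies therefore
contribute at most $C\eps\theta$ per mode, and $\lesssim l^2\theta$ to
(\ref{step2}).

Now let $|E-\eps|\le\eps/2$, so that $n$ is comparable to $l^{-3}u^{-3/4}$. Put
$r=\E\langle k|R|k\rangle$, $s=\E s_0$ and $m=\E F(0,0)$. The Mecke formula and
(\ref{rank}) give $\E KR=\int\E\,s_x|g_x\rangle\langle g_x|R\,dx$. Hence, for
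every wave vector,
\begin{equation}\label{dyson}
P=1+zr=s\eps r+\varrho,\qquad
\varrho=\E\int(s_x-s)\langle k|g_x\rangle\langle g_x|R|k\rangle\,dx .
\end{equation}
From (\ref{point}) we obtain $|m|+|s-1|\lesssim n\theta$ and
$|s-1+m|\lesssim n^2\theta^2$. The Poincar\'e inequality and (\ref{four}) give
\[
\Var F(0,0)\le\E\int|s_yF(0,y)F(y,0)|^2dy\lesssim n^3\theta^4 .
\]
The same bound holds for $\Var s_0$, because
$s_0-(1+m)^{-1}=s_0[m-F(0,0)]/(1+m)$. Using the Cauchy--Schwarz inequality and
$R^*\eps R\le Cl^3\theta\im R$, we conclude that
\begin{equation}\label{rho}
|\varrho|^2\lesssim\eps\,l^3n^3\theta^5\im r,\qquad
\text{where }\im r\le\theta,\quad\int\im r\,dE=\pi .
\end{equation}

Next we determine $s$. Let $\zeta=z/s$. The first condition in (\ref{disc})
confines $s_0/z$ to a disc, which is convex, so $\im\zeta\ge\eta$. Also
$|\zeta-z|\lesssim\eps n\theta$. Solving (\ref{dyson}) for $r$ at each wave
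vector $k'$ gives
\[
m=\int_{k'}\eps(k')r(k')=\frac{m_0(\zeta)}{s}
-\frac1s\int_{k'}\frac{\eps(k')\varrho(k')}{\eps(k')-\zeta}.
\]
By (\ref{holder}), the first term differs from $m_0(z)$ by
$\lesssim n^{3/2}\theta^{1/2}$. By (\ref{rho}) and (\ref{det}), the second is
$\lesssim l^{3/2}\eps^{1/2}n^{5/2}\theta^3$. Together with the bound on $s-1+m$
this yields
\begin{equation}\label{self}
\eps\,|s-1+m_0(z)|\lesssim l^{-3/2}u^{-3/8}\theta^3 .
\end{equation}

Eliminating $r$ from (\ref{dyson}) leads to
\[
(s_*\eps-z)(P-P_*)=\eps[1-m_0(z)-s]P+\eps[m_0(z)-m_0(\eps+i0)]P
+(s-1)\eps-z\varrho .
\]
Let $d=|s_*\eps-z|$. Then $d\ge\eta$ and
$\int d^{-2}dE\le\pi\min(\theta,2/\Gamma)$. Since $\eps n\le C$, also
$|z-\eps|\le d+C$. We divide each of the four terms by $d$, take the squared
modulus and integrate over $E$.

The first term gives $\lesssim\eps^2l^{-3}u^{-3/4}\theta^8/\Gamma$, by
(\ref{self}) and $|P|\le\eps\theta$. For the second, (\ref{holder}) and
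$|z-\eps|/d^2\le C\theta^2$ give at most
$C\eps n^2\theta^2\int|P|^2dE\le C\eps^2l^{-3}u^{-1/2}\theta^3$. The third gives
$\lesssim\eps^2n^2\theta^3$, which obeys the same bound. The fourth gives at most
$C\eps^2\theta^2\int|\varrho|^2dE\lesssim\eps^2l^{-3}u^{-5/4}\theta^7$, by
(\ref{rho}). Since $u$ is bounded, the total contribution to (\ref{step2}) is
\[
\lesssim l^2\theta^8\int_0^\infty q^2u'(q)^2
\left(\frac{u^{-3/4}}{\Gamma}+u^{-5/4}\right)dq .
\]
The integrand is bounded near $q=0$. It decays as $q^{-3}$ for type I and faster
than any power for type II. This proves (\ref{step2}).

By the triangle inequality, (\ref{step2}) implies
$|D_0^{1/2}-D_B^{1/2}|\lesssim l\theta^4$. Since $D_B\le Cl^5$, we obtain with
(\ref{step1})
\[
|D-D_B|\lesssim l^{7/2}\theta^4+l^2\theta^8 .
\]
For $t\le l^{3/8}$ the second term is at most a constant times the first. This
completes the proof of (\ref{main}).

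\section{Conductivity of the model with random phases}\label{phases}

For type III the two spectral densities in the Kubo formula decouple into
semicircles, as they do in the lattice models of Refs.~\cite{Wegner,KP}. We show
this for random sites by removing one site at a time. We return to fixed $N$ and
use $\tilde H$, $\tilde J$ and the time $bt$. Thus $\theta=1/\eta=1+bt$, and
$\theta^4\le Cb$ in the range of (\ref{main3}). In this section $\|\cdot\|_2$ is
the root mean square of a random variable.

Let $G=(\tilde H-z)^{-1}$ with $|\im z|=\eta$. Let $\xi$ and $\alpha$ be the
first columns of $\tilde H$ and $\tilde J$. Their entries are at most $C/b$ in
modulus. Averaging over $x_1$ alone gives, for $p\ne1$,
\begin{equation}\label{row}
N\,\E|\xi_p|^2=1,\qquad N\,\E|\alpha_p|^2=\pi/16,\qquad\E\,\bar\alpha_p\xi_p=0 .
\end{equation}
A prime now denotes matrices of the system without site $1$, padded with zeros.
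With the unit vector $e_1$, the Schur complement formulas are
\begin{equation}\label{schur}
1+G_{11}(z+\xi^*G'\xi)=0,\qquad
G=G'+G_{11}(e_1-G'\xi)(e_1^*-\xi^*G').
\end{equation}

We begin with the fluctuations of a diagonal element. For $j\ne1$, the average
of $|(G'\xi)_j|^4$ over the phases in $\xi$ is at most
\[
2\Big(\sum_p|G'_{jp}|^2|\xi_p|^2\Big)^2
\le\frac{2\theta^2}{b^2}\sum_p|G'_{jp}|^2|\xi_p|^2 .
\]
Averaging over $x_1$ bounds this by $2\theta^4/(b^2N)$. The same holds for
$(\xi^*G')_j$. By (\ref{schur}), removing any other site therefore changes
$G_{jj}$ by at most $2\theta^6/(b^2N)$ in mean square. The Efron--Stein
inequality \cite{BLM} states that $\Var A\le\sum_k\E|A-A_k|^2$ if $A$ depends on
independent blocks of variables and $A_k$ does not depend on block $k$. We fix
$x_1$ by translation invariance and use the blocks
$(x_k,\phi_{k1},\dots,\phi_{k,k-1})$, $k\ge2$. With $\bar m=\E G_{11}$, this gives
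\begin{equation}\label{var3}
\|G_{11}-\bar m\|_2\le C\theta^3/b .
\end{equation}
Since $|\Tr G-\Tr G'|\le\theta$, the same bound holds for $G'_{pp}-\bar m$.

Next let $\beta,\tilde\beta\in\{\alpha,\xi\}$. Let $B$ be a matrix determined by
the system without site $1$, with $\tau(|B|^4)\le l^c$. Up to a negligible term,
\begin{equation}\label{quad}
\E|\beta^*B\tilde\beta|^2\le\frac CN\sum_p\E|B_{pp}|^2+\frac{C}{b^2}\,\tau(B^*B).
\end{equation}
The second term bounds the off-diagonal part, whose summands are orthogonal
under the phase average. The squared diagonal part is at most
$W\sum_p|\beta_p\tilde\beta_p||B_{pp}|^2$, where
$W=\sum_p|\beta_p\tilde\beta_p|$. Given $x_1$, $W$ is a sum of independent terms
in $[0,C/b^2]$ and has bounded mean. Thus $\E e^{b^2W}\le e^{Cb^2}$. For a large
constant $C'$, the event $W>C'$ contributes at most
$C[\E(W^3;W>C')\,\tau(|B|^4)]^{1/2}$, which is negligible. On its complement we
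replace $W$ by $C'$ and average over $x_1$. This proves (\ref{quad}).

The same independence gives $\|\xi^*\xi-1\|_2+\|\alpha^*\xi\|_2\le C/b$.
Taking $B=G'-\bar m$ in (\ref{quad}), we find
\begin{equation}\label{small}
\|\xi^*G'\xi-\bar m\|_2+\|\alpha^*G'\xi\|_2\le C\theta^3/b .
\end{equation}
By (\ref{row}), $\E\,\xi^*G'\xi=\bar m$. The average of the first identity in
(\ref{schur}) therefore yields $|1+z\bar m+\bar m^2|\le C\theta^6/b^2$. Let
$m_S$ be the Stieltjes transform of the semicircle law on $[-2,2]$. It solves
$1+zm_S+m_S^2=0$, so $1+z\bar m+\bar m^2=(\bar m-m_S)(\bar m+m_S+z)$. The
imaginary part of the last factor is at least $\eta$ in modulus. Hence
\begin{equation}\label{semi}
|\bar m-m_S|\le C\theta^7/b^2\le C\theta^3/b .
\end{equation}

For two resolvents $G_1,G_2$ at $z_1,z_2$, the second identity in (\ref{schur})
gives
\[
(\tilde JG_1\tilde JG_2)_{11}=(G_2)_{11}\,\alpha^*G_1'\alpha
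-(G_2)_{11}\,\alpha^*G_1'\tilde J'G_2'\xi
-(\alpha^*G_1'\xi)\,(G_1\tilde JG_2)_{11}.
\]
By (\ref{row}), the quadratic forms in the first two terms have means
$\pi\bar m(z_1)/16$ and zero. By (\ref{quad}) and (\ref{mom3}), their root mean
squares are at most $C\theta^2$. Replacing $(G_2)_{11}$ by its mean thus costs
at most $C\theta^5/b$. The mean of the third term is also at most $C\theta^5/b$,
by (\ref{small}) and $\E|(G_1\tilde JG_2)_{11}|^2\le\theta^4\tau(\tilde J^2)$.
With (\ref{semi}) we arrive at
\[
\Big|\tau(\tilde JG_1\tilde JG_2)-\frac{\pi}{16}\,m_S(z_1)m_S(z_2)\Big|
\le\frac{C\theta^5}{b},
\]
uniformly in the energies. The subtracted term is the transform of $\pi/16$
times a product of two semicircle laws. Each of them has Fourier transform
$\mathrm J_1(2bt)/(bt)$ at time $bt$. By (\ref{mom3}) we may apply
(\ref{contour}) to the difference, with $\Omega=1$. Multiplying by $bl^2$ to
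restore the units gives $|D-D_S|\lesssim l^2\theta^5$, which is (\ref{main3}).

\section{Transport types and mean free paths}\label{types}

In Ref.~\cite{KNG} transport is classified by the shape of $\cC(t)$ and by the
ratio of the mean free path to $l$. Both can now be determined.

The function $\cC$ is positive definite, so
$|\cC(t+t')-\cC(t)|^2\le2\cC(0)[\cC(0)-\cC(t')]$. Averaging over $0\le t'\le a$
gives
\[
\Big|\cC(t)-\frac{D(t+a)-D(t)}a\Big|^2\le2\cC(0)\Big[\cC(0)-\frac{D(a)}a\Big].
\]
The initial value $\cC(0)=\int(r^{(1)})^2h^2\,d^3r$ equals $\cC_B(0)$ for types
I and II, and $\cC_S(0)$ for type III. We use (\ref{main}) and (\ref{main3}) and
let first $l\to\infty$ and then $a\to0$, measuring time in units of $1/b$ for
type III. It follows that, locally uniformly for $t,x\ge0$,
\begin{equation}\label{shape}
\frac{\cC(t)}{\cC(0)}\to\frac{\cC_B(t)}{\cC_B(0)}\quad\text{(I, II)},\qquad
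\frac{\cC(x/b)}{\cC(0)}\to\frac{\mathrm J_1(2x)^2}{x^2}\quad\text{(III)}.
\end{equation}
Thus the current of types I and II relaxes according to a Boltzmann equation,
with a continuum of rates rather than a single one. For type III the limit
$1-x^2+\frac5{12}x^4-\dots$ is initially close to $e^{-x^2}$, in accord with the
approximately Gaussian decay seen in Ref.~\cite{KNG}. However, it has zeros. A
linear Boltzmann equation with detailed balance always yields a positive mixture
of exponentials, which has none. No such equation can therefore describe type
III in this limit.

Following Ref.~\cite{KNG}, let $t_*$ be the first time at which $D(t)$ reaches
$90\%$ of its plateau value. The mean free path is defined by the growth of the
spatial variance up to this time, $\lambda^2=2\int_0^{t_*}D(t)\,dt$. The
functions $D_B(t)/l^5$ and $D_S(x/b)/(bl^2)$ are strictly increasing and do not
depend on $l$. By (\ref{main}) and (\ref{main3}), $t_*$ therefore converges to
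the solution $t_B$ of $D_B(t_B)=0.9D_B(\infty)$ for types I and II. For type
III, $bt_*$ converges to the solution $x_S\approx1.09$ of
$\int_0^{x_S}\mathrm J_1(2x)^2x^{-2}dx=12/(5\pi)$. This gives our second main
result,
\begin{equation}\label{mfp}
\frac{\lambda_{I,II}^2}{l^5}\to2\int_0^{t_B}\frac{D_B(t)}{l^5}\,dt,\qquad
\frac{\lambda_{III}^2}{l^2}\to\frac\pi8\int_0^{x_S}(x_S-x)\,
\frac{\mathrm J_1(2x)^2}{x^2}\,dx .
\end{equation}
The limits are positive constants. Hence $\lambda/l$ diverges as $l^{3/2}$ for
real hopping and stays bounded for random phases.

The power series of $\mathrm J_1$ gives $\lambda_{III}\approx0.44\,l$, close to
the fit $0.45\,l^{0.99}$. For type II the exponent $5/2$ replaces $2.68$. Here a
rough evaluation of (\ref{mfp}) gives a prefactor near $0.9$, so the asymptotic
law exceeds the fit by almost a factor of two at $l=2$. A plausible reason is
that $t_B$ is set by the slowest modes, for which the asymptotics should set in
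last. Finally, $\lambda$ is an average over all states. In (\ref{CB}) the
current is carried by the modes with $|k|\sim1/l$, a fraction of order $l^{-3}$
of all states. Their flight length $|\eps'|/\Gamma$ is of order $l^4$, which
accounts for $\lambda^2\sim l^{-3}l^8$.

\section{Summary and conclusion}\label{summary}

We derived the disorder-averaged, high-temperature transport laws of three
Lifshitz models at long overlap lengths from the Schr\"odinger dynamics. With
real hopping, plane waves on the scale $l$ have lifetimes of order one and
vertex corrections are small. The current then relaxes as in a Boltzmann
equation, the conductivity grows as $l^5$ and the mean free path as $l^{5/2}$.
With random phases the current autocorrelation function is a squared Bessel
function, and the exponents are $7/2$ and $1$. The prefactors are given by
(\ref{plateau}) and (\ref{mfp}).

The conductivity obtained here is the plateau of the Kubo integral, which we
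control over a number of relaxation times growing as a power of $l$. We do not
expect the exponents $3/8$ and $3/10$ of these time windows to be optimal. The
limit $t\to\infty$ at fixed $l$ is not addressed by our estimates.

\end{document}
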